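\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\seq}[1]{\left\{#1\right\}}
\newcommand{\zig}[1]{\langle #1\rangle}
\DeclareMathOperator{\orm}{Orm}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Equivalence of driving paths for scalar conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a one-dimensional conservation law driven by a continuous path. For a smooth, strictly convex flux, Hoel, Karlsen, Risebro and Storr{\o}sten proved that two paths give the same solution at a fixed time if they have the same endpoint and, up to a time change, the same running maximum and minimum. They suggested that this condition is also necessary. We prove that it is necessary and sufficient, for all continuous paths and every convex flux that is not affine, and we compute the distance between two equivalence classes. The condition ceases to be sufficient for every flux that is neither convex nor concave. For a generic flux of this kind, the solution operator at the final time determines the entire path up to a time change. We also show, for every $C^2$ flux and $BV$ data, that the solution is a Lipschitz function of the path, from the uniform norm to $L^1$. In one dimension this raises the exponent $1/2$ of Lions, Perthame and Souganidis to the optimal value $1$.
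\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns the Cauchy problem
\begin{equation}\label{eq:scl}
 \begin{cases}
  \partial_tu+\partial_xf(u)\,\dot z=0 &\text{in }(0,\tau)\times\R,\\
  u(0,\cdot)=u_0,
 \end{cases}
\end{equation}
where $u_0\in(L^1\cap L^\infty)(\R)$ and $z$ belongs to $C_0([0,\tau])$, the space of continuous paths with $z(0)=0$. We normalize $f(0)=0$ and assume throughout that
\begin{equation}\label{eq:Af}\tag{$\mathcal A_f$}
 f:\R\to\R\text{ is a difference of two convex functions.}
\end{equation}
This covers all convex fluxes and all $C^2$ fluxes.

For piecewise linear $z$, one solves \eqref{eq:scl} in the entropy sense on each linear piece. Lions, Perthame and Souganidis \cite{LPS} developed a theory for continuous $z$ and $f\in C^2$. For two solutions with the same initial value of bounded variation, \cite[Theorem~3.2]{LPS} gives
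\begin{equation}\label{eq:LPS}
 \norm{u^1(\tau)-u^2(\tau)}_{L^1}\le C(f,u_0)\left(\abs{z_1(\tau)-z_2(\tau)}+\norm{z_1-z_2}_\infty^{1/2}\right).
\end{equation}
Their solution is therefore the limit of the solutions driven by piecewise linear approximations of $z$. This limit exists in the sense of distributions under \eqref{eq:Af} alone (see Section~\ref{sec:dependence}), and we call it the entropy solution.

Which features of $z$ does the operator $u_0\mapsto u(\tau)$ retain? A classical solution depends on $z(\tau)$ only, but shocks are irreversible and record some of the oscillations of the path. Call two paths equivalent if they define the same operator. Hoel, Karlsen, Risebro and Storr{\o}sten \cite{HKRS} proved, for strictly convex $f\in C^2$, that a path is equivalent to its \emph{oscillating running min/max} $\orm(z)$, a zigzag through certain record values of $z$. More generally, two paths with a common endpoint are equivalent if their running extrema agree after a time change. They remark, after \cite[Remark~2.9]{HKRS}, that the converse is likely to hold, at least for a restricted class of paths.

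Our main result, Theorem~\ref{thm:main}, establishes this converse for all continuous paths, and removes smoothness and strict convexity from both directions. In particular $\orm(z)$ cannot be simplified any further. The difficulty is that a small early oscillation may be followed by any number of larger ones, each of which tends to erase it. We encode the early oscillation in the position of the edge of a constant state. For each later oscillation we add to the initial value a wave that focuses into a shock just before that oscillation ends, and takes over the information from the previous edge.

We then examine the role of convexity. The reduction to $\orm(z)$ fails for every flux that is neither convex nor concave (Theorem~\ref{thm:nonconvex}). For a Baire generic flux of this kind no reduction of any sort is possible (Theorem~\ref{thm:generic}). The equivalence classes are thus determined for all convex or concave fluxes and for a residual set of the remaining $C^2$ fluxes. We do not determine them for every individual nonconvex flux; $f(u)=u^3$ is a case left open.

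There is also a quantitative side. Theorem~\ref{thm:distance} expresses the uniform distance between two equivalence classes through a Hausdorff distance between two planar curves. Theorem~\ref{thm:lipschitz} removes the square root from \eqref{eq:LPS}, with no convexity assumption. Its proof is one-dimensional, whereas \eqref{eq:LPS} holds in every dimension.

Apart from \cite{HKRS}, the closest earlier work is that of Gassiat, Gess, Lions and Souganidis \cite{GGLS}. They reduce the path to a skeleton for Hamilton--Jacobi equations with convex, possibly $x$-dependent Hamiltonians in any dimension. Their skeleton also keeps the decaying oscillations after the last global extremum, which $\orm(z)$ discards. For $H(p)=\abs p$ in one dimension they show that the range of dependence equals the length of their fully reduced path, an analogue of $\orm(z)$. Their lower bound \cite[Section~3]{GGLS} passes information along a chain of intervals, one for each extremum, and is a precursor of our construction for that Hamiltonian. Gassiat \cite{Gassiat} showed that for the nonconvex Hamiltonian $\abs{p_1}-\abs{p_2}$ the range of dependence is the full variation of the path. Path reduction has been applied to numerical methods in \cite{HKRS2}, and to regularity and long-time behavior in \cite{GGLS2,LS}. A survey of the pathwise theory is given in \cite{Souganidis}.

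Section~\ref{sec:results} introduces the notation and states the results. Their proofs are in Section~\ref{sec:proofs}.

\section{Main results}\label{sec:results}

Fix a closed interval $I\ni0$ with nonempty interior, possibly $I=\R$. Let $\mathcal U$ be the set of $u_0\in(L^1\cap L^\infty)(\R)$ with values in $I$. To include the setting of \cite{HKRS}, let $\mathcal U_M$, for $M=(M_-,M_+)\in(0,\infty]^2$, consist of those $u_0\in\mathcal U$ for which
\begin{equation}\label{eq:class}
 -M_-\le\frac{f'(u_0(y))-f'(u_0(x))}{y-x}\le M_+\qquad\text{for a.e.\ }x<y.
\end{equation}
When $M_\pm=\infty$ there is no condition and $\mathcal U_M=\mathcal U$. We exclude $M_+=0$ and $M_-=0$, since a monotone integrable function vanishes. The results on convex fluxes hold under either of the following hypotheses:
\begin{itemize}
 \item[(C1)] $f$ is convex and not affine on $I$, and $M_\pm=\infty$;
 \item[(C2)] $f\in C^2(\R)$ is strictly convex, and $0<M_\pm\le\infty$.
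\end{itemize}
Outside (C2) we always take $M_\pm=\infty$. Concave fluxes are covered by changing $(f,z)$ to $(-f,-z)$. For an affine flux, $u(\tau)$ is just the translate of $u_0$ by $f'z(\tau)$.

We write $z_1\sim z_2$ if the entropy solutions driven by $z_1$ and $z_2$ agree at time $\tau$ for every $u_0\in\mathcal U_M$. With $1/\infty=0$, set
\[
 \rho_z^+(t)=\max\Big\{\frac1{M_-},\max_{[0,t]}z\Big\},\qquad
 \rho_z^-(t)=\min\Big\{-\frac1{M_+},\min_{[0,t]}z\Big\}.
\]
The \emph{staircase} of $z$ is the compact set
\[
 \Gamma_z=\seq{(\rho_z^+(t),\rho_z^-(t)):0\le t\le\tau}\subset\R^2 .
\]
Let $\mathscr A_\tau$ be the set of nondecreasing surjections of $[0,\tau]$ onto itself. The next definition is that of \cite{HKRS}, up to indexing, except that we allow infinitely many vertices.

\begin{definition}\label{def:orm}
Let $\tau_1$ be the first time at which $(\rho_z^+,\rho_z^-)$ takes its final value. Given $\tau_n$, put $e_n=e_n(z)=z(\tau_n)$ and
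\[
 \tau_{n+1}=\begin{cases}
  \min\seq{t:\rho_z^-(t)=\rho_z^-(\tau_n)}&\text{if }e_n>0,\\
  \min\seq{t:\rho_z^+(t)=\rho_z^+(\tau_n)}&\text{if }e_n<0,\\
  0&\text{if }e_n=0.
 \end{cases}
\]
The path $\orm(z)$ interpolates $z$ linearly at $\tau,\tau_1,\tau_2,\dots$ and vanishes on $[0,\lim_n\tau_n]$.
\end{definition}

\begin{theorem}\label{thm:main}
Assume \textup{(C1)} or \textup{(C2)}. For $z_1,z_2\in C_0([0,\tau])$ the following are equivalent:
\begin{itemize}
 \item[(i)] $z_1\sim z_2$;
 \item[(ii)] $z_1(\tau)=z_2(\tau)$ and $e_n(z_1)=e_n(z_2)$ for all $n\ge1$;
 \item[(iii)] $z_1(\tau)=z_2(\tau)$ and $\Gamma_{z_1}=\Gamma_{z_2}$;
 \item[(iv)] $z_1(\tau)=z_2(\tau)$, and there are $\alpha_1,\alpha_2\in\mathscr A_\tau$ such that $\rho_{z_1}^\pm\circ\alpha_1=\rho_{z_2}^\pm\circ\alpha_2$ for both signs.
\end{itemize}
\end{theorem}

Under (C2), the implication (iv)$\Rightarrow$(i) is \cite[Theorem~2.8]{HKRS}. The main new point is that (i) implies the other statements. Below, ``piecewise linear'' always means with finitely many pieces.

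\begin{corollary}\label{cor:minimal}
Assume \textup{(C1)} or \textup{(C2)}. Then $z\sim\orm(z)$, and $\orm(z)$ has the least total variation and the least number of monotone pieces in its class. The class of $z$ contains a piecewise linear path if and only if $e_n(z)=0$ for some $n$. It contains a path of bounded variation if and only if $\sum_n\abs{e_n(z)}<\infty$.
\end{corollary}

Theorem~\ref{thm:main} turns the upper bound for the distance between classes in \cite[Theorem~2.10]{HKRS} into an equality when the constants $M_\pm^i$ there are positive. For a common $M$ there is a closed formula. Let $d_H$ be the Hausdorff distance associated with the maximum norm on $\R^2$.

\begin{theorem}\label{thm:distance}
Assume \textup{(C1)} or \textup{(C2)}. For $z_1,z_2\in C_0([0,\tau])$,
\begin{equation}\label{eq:distance}
 \min_{\zeta_1\sim z_1,\ \zeta_2\sim z_2}\norm{\zeta_1-\zeta_2}_\infty
 =\max\seq{\abs{z_1(\tau)-z_2(\tau)},\,d_H(\Gamma_{z_1},\Gamma_{z_2})}.
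\end{equation}
\end{theorem}

The solution is Lipschitz continuous for this distance, by the following estimate.

\begin{theorem}\label{thm:lipschitz}
Let $u_0\in L^1(\R)$ take values in a compact interval $J$ on which $f'$ is Lipschitz continuous. Let $u^1,u^2$ be the entropy solutions with initial value $u_0$ and paths $z_1,z_2\in C_0([0,\tau])$, and put
\[
 \delta=\norm{f'}_{L^\infty(J)}\abs{z_1(\tau)-z_2(\tau)}
 +\tfrac12\abs J\norm{f''}_{L^\infty(J)}\norm{z_1-z_2}_\infty .
\]
If $u_0\in BV(\R)$, then
\begin{equation}\label{eq:lipschitz}
 \norm{u^1(\tau)-u^2(\tau)}_{L^1}\le\delta\,\TV(u_0).
\end{equation}
In general,
\begin{equation}\label{eq:modulus}
 \norm{u^1(\tau)-u^2(\tau)}_{L^1}\le3\sup_{\abs y\le\delta}\norm{u_0(\cdot+y)-u_0}_{L^1}.
\end{equation}
If \textup{(C1)} or \textup{(C2)} holds and $u_0\in\mathcal U_M$, then $\norm{z_1-z_2}_\infty$ may be replaced in $\delta$ by the right-hand side of \eqref{eq:distance}.
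\end{theorem}

We write $\zig{a_1,\dots,a_n}$ for a path that starts at $0$ and runs linearly through $a_1,\dots,a_n$.

\begin{remark}
The coefficient $\frac12$ in $\delta$ is optimal up to a factor of two. Take $f(u)=u^2/2$, $u_0=\mathbf 1_{[0,1]}$, $z_1=0$ and $z_2=\zig{\varepsilon,-\varepsilon,0}$ with $\varepsilon$ small. In $u^2(\tau)$ each jump of $u_0$ is replaced by a centered linear ramp of width $\varepsilon$. The two sides of \eqref{eq:lipschitz} are then $\varepsilon/2$ and $\varepsilon$.
\end{remark}

The last two results concern nonconvex fluxes. The paths $\zig{1}$ and $\zig{1,0,1}$ have the same endpoint and the same staircase. Hence the next theorem and Theorem~\ref{thm:main} show that these two data determine the solution operator exactly when $f$ is convex or concave on $I$.

\begin{theorem}\label{thm:nonconvex}
Suppose $f$ is neither convex nor concave on $I$. Then $\zig{1}\not\sim\zig{1,0,1}$. If moreover $f\in C^1$, then every path equivalent to a monotone path is monotone.
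\end{theorem}

Give $C^2(\R)$ its usual Fr\'echet topology, and let $\mathcal N$ be the open set of fluxes that are neither convex nor concave on $I$.

\begin{theorem}\label{thm:generic}
There is a dense $G_\delta$ subset $\mathcal G$ of $\mathcal N$, containing some $C^\infty$ fluxes, with the following property. For $f\in\mathcal G$ and $z_1,z_2\in C_0([0,\tau])$, one has $z_1\sim z_2$ if and only if $z_1\circ\alpha_1=z_2\circ\alpha_2$ for some $\alpha_1,\alpha_2\in\mathscr A_\tau$.
\end{theorem}

\section{Proofs of main results}\label{sec:proofs}

We work with primitives of the solution. For a compact interval $J$, let $\Lip_J$ be the set of Lipschitz functions on $\R$ with derivative in $J$. For $a\in\R$, let $S_aV=S_a^fV$ be the viscosity solution at time $1$ of
\[
 \partial_tU+af(\partial_xU)=0,\qquad U(0,\cdot)=V .
\]
We use the following classical facts \cite{BE,CL,KR}. The operator $S_a$ preserves $\Lip_J$, and on this set it depends only on $f|_J$. It is a contraction for the uniform norm, has finite speed of propagation, and is the vanishing viscosity limit. Moreover $S_aS_b=S_{a+b}$ if $ab\ge0$, and
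\begin{equation}\label{eq:flux}
 \|S_a^fV-S_a^\phi V\|_\infty\le\abs a\max_J\abs{f-\phi},\qquad V\in\Lip_J .
\end{equation}
The derivative $\partial_xU$ is the entropy solution with flux $af$ and initial value $V'$. Finally, let $g$ be continuous and convex on $J$, and set $g^*(x)=\max_{v\in J}(vx-g(v))$. Then Hopf's formula reads
\begin{equation}\label{eq:hopf}
 S_ag^*=(g+af)^*=\big(\conv(g+af)\big)^*,
\end{equation}
where $\conv$ is the convex envelope on $J$. For concave $g$, the first equality holds with $\min$ in place of $\max$.

If $z$ is piecewise linear with successive increments $\Delta_1,\dots,\Delta_N$, we put $S_z=S_{\Delta_N}\cdots S_{\Delta_1}$.

\subsection{Dependence on the path}\label{sec:dependence}

Set
\[
 \norm f_J=\max_J\abs f+\int_J\dist(v,\partial J)\abs{f''}(dv).
\]
By the \emph{regularizations} of $f$ on $J$ we mean the functions $f_n$ obtained by extending $f|_J$ affinely, with its one-sided slopes at the endpoints, and mollifying. They converge to $f$ uniformly on $J$, and $\limsup_n\norm{f_n}_J\le\norm f_J$. They inherit convexity, and any bounds on $\abs{f'}$ and $\abs{f''}$, from $f|_J$.

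Uniform estimates such as \eqref{eq:sup} below belong to the Lions--Souganidis theory, see \cite{Souganidis}. The new estimate is \eqref{eq:tv}. Its proof uses a maximum principle in two space points, a device going back to Kru\v{z}kov \cite{Kruzkov}. The function $\sigma$ is a viscous analogue of the labelling of waves by their initial variation used in \cite{BM}.

\begin{lemma}\label{lem:viscous}
Let $z_1,z_2\in C_0([0,\tau])$ be piecewise linear, $\zeta=z_2-z_1$, $\varepsilon=\norm\zeta_\infty$, and $V\in\Lip_J$. Then
\begin{equation}\label{eq:sup}
 \norm{S_{z_1}V-S_{z_2}V}_\infty\le\varepsilon\norm f_J .
\end{equation}
If $V'$ has bounded variation and $f'$ is Lipschitz on $J$ with constant $K$, then
\begin{equation}\label{eq:tv}
 \TV(S_{z_1}V-S_{z_2}V)\le\Big(\norm{f'}_{L^\infty(J)}\abs{\zeta(\tau)}+\tfrac12\varepsilon K\abs J\Big)\TV(V').
\end{equation}
\end{lemma}

\begin{proof}
Both left-hand sides are lower semicontinuous under locally uniform convergence. By regularization we may therefore assume that $f$ is smooth and $V''\in C_c^\infty(\R)$. For the same reason it suffices to prove the estimates with a viscosity $\nu>0$.

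For $\theta\in[0,1]$ let $z^\theta=z_1+\theta\zeta$, and let $U$ solve
\[
 \partial_tU+\dot z^\theta f(\partial_xU)=\nu\partial_x^2U,\qquad U(0,\cdot)=V .
\]
Between the finitely many break times of $z_1$ and $z_2$, the function $U$ is smooth in $(\theta,t,x)$. Its derivative $u=\partial_xU$ takes values in $J$, and $\partial_\theta U$ is bounded. For $b=\dot z^\theta f'(u)$ and $\mathcal L=\partial_t+b\,\partial_x-\nu\partial_x^2$ we have
\[
 \mathcal L\,\partial_\theta U=-\dot\zeta f(u),\qquad
 \mathcal L\,G(u)=-\nu G''(u)(\partial_xu)^2\quad\text{for }G\in C^2(J).
\]
Hence $h=\partial_\theta U+\zeta f(u)$ satisfies an equation free of $\dot\zeta$:
\begin{equation}\label{eq:h}
 \mathcal Lh=-\nu\zeta f''(u)(\partial_xu)^2,\qquad h(0,\cdot)=0 .
\end{equation}

Let $G''=-\abs{f''}$ in $J$ and $G=0$ on $\partial J$. The Green function of $J$ gives $0\le G\le\int_J\dist(v,\partial J)\abs{f''(v)}\,dv$. By the maximum principle, $\abs h\le\varepsilon G(u)$. Thus $\abs{\partial_\theta U}\le\varepsilon\norm f_J$, and integration in $\theta$ yields \eqref{eq:sup}.

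Next let $\sigma$ be the bounded solution of $\mathcal L\sigma=0$ with $\sigma(0,x)=\int_{-\infty}^x\abs{V''}$. Then $0\le\sigma\le\TV(V')$. For $x\le y$ define
\[
 B(t,x,y)=\frac{\varepsilon K}2\Big(\abs J\big(\sigma(t,y)-\sigma(t,x)\big)-\big(u(t,y)-u(t,x)\big)^2\Big).
\]
This function vanishes for $x=y$. It is nonnegative at $t=0$, because $\abs{V'(y)-V'(x)}$ is bounded both by $\abs J$ and by $\sigma(0,y)-\sigma(0,x)$. Let
\[
 \mathcal L_2=\partial_t+b(t,x)\partial_x+b(t,y)\partial_y-\nu\partial_x^2-\nu\partial_y^2 .
\]
Since $\mathcal L\sigma=\mathcal Lu=0$, equation \eqref{eq:h} gives
\[
 \mathcal L_2B=\nu\varepsilon K\big((\partial_xu)^2(t,x)+(\partial_xu)^2(t,y)\big)
 \ge\abs{\mathcal L_2\big(h(t,y)-h(t,x)\big)} .
\]
The functions $B$, $h$ and $b$ are bounded. The maximum principle on the half-plane $\seq{x<y}$ therefore gives
\[
 \abs{h(t,y)-h(t,x)}\le B(t,x,y)\le\tfrac12\varepsilon K\abs J\big(\sigma(t,y)-\sigma(t,x)\big).
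\]
Summing over a partition, we get $\TV(h(\tau))\le\frac12\varepsilon K\abs J\TV(V')$. Also $\TV(u(\tau))\le\TV(V')$. Since $\partial_\theta U=h-\zeta f(u)$, integration in $\theta$ proves \eqref{eq:tv}.
\end{proof}

By \eqref{eq:sup}, the map $z\mapsto S_z$ extends by continuity to $C_0([0,\tau])$. Both estimates persist, and so does the $L^1$ contraction property of the derivatives. The entropy solution of \eqref{eq:scl} is $u(\tau)=(S_zU_0)'$, where $U_0'=u_0$. For $f\in C^2$ it is the solution of \cite{LPS}, by \eqref{eq:LPS} and the $L^1$ contraction. Piecewise linear approximation also shows that
\begin{equation}\label{eq:concat}
 S_{z\circ\alpha}=S_z\quad(\alpha\in\mathscr A_\tau),\qquad S_{w*z}=S_zS_w,
\end{equation}
where $w*z$ is the path $w$ followed by the increments of $z$. We shall therefore parametrize paths by whichever compact interval is convenient.

\begin{proof}[Proof of Theorem~\ref{thm:lipschitz}]
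Estimate \eqref{eq:lipschitz} is \eqref{eq:tv}. If $\delta=0$, then \eqref{eq:modulus} follows from it by density. Otherwise let $\omega$ be the supremum in \eqref{eq:modulus}, and put $v_0(x)=\delta^{-1}\int_0^\delta u_0(x+y)\,dy$. This function has values in $J$, and satisfies $\norm{u_0-v_0}_{L^1}\le\omega$ and $\TV(v_0)\le\omega/\delta$. The $L^1$ contraction and \eqref{eq:lipschitz} for $v_0$ give the bound $2\omega+\omega$. The last assertion, which is not used below, follows by applying the estimates to the minimizers in Theorem~\ref{thm:distance}.
\end{proof}

Say that $z_1\equiv z_2$ \emph{for} $(f,J)$ if $z_1(\tau)=z_2(\tau)$ and $S^f_{z_1}=S^f_{z_2}$ on $\Lip_J$.

\begin{lemma}\label{lem:transfer}
Let $z_1,z_2\in C_0([0,\tau])$.
\begin{itemize}
 \item[(i)] Suppose $M_\pm=\infty$ and $f$ is not affine on $I$. Then $z_1\sim z_2$ if and only if $z_1\equiv z_2$ for $(f,J)$ for every compact interval $J\subset I$.
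 \item[(ii)] Let $\phi(v)=\lambda f(p+\mu v)+cv+d$ with $\lambda,\mu>0$. If $z_1\equiv z_2$ for $(f,J)$, then $z_1\equiv z_2$ for $(\phi,(J-p)/\mu)$.
 \item[(iii)] Suppose $f_n\to f$ uniformly on $J$ and $\sup_n\norm{f_n}_J<\infty$. If $z_1\equiv z_2$ for every $(f_n,J)$, then $z_1\equiv z_2$ for $(f,J)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) One direction follows by differentiation. Suppose $z_1\sim z_2$ and $V\in\Lip_J$. If $V'$ has compact support, then $S_{z_1}V-S_{z_2}V$ is constant. By finite speed of propagation, $f(0)=0$ and \eqref{eq:sup}, both terms tend to $V(-\infty)$ at $-\infty$. So the constant is zero. A general $V$ is approximated by the functions $V_n$ with $V_n(0)=V(0)$ and $V_n'=V'\mathbf 1_{[-n,n]}$. Finite speed of propagation and \eqref{eq:sup} give $S_{z_i}V_n\to S_{z_i}V$ pointwise, so $S_{z_1}V=S_{z_2}V$. Finally, $S_z$ maps $px$ to $px-f(p)z(\tau)$, and $f(p)\ne0$ for some $p\in I$. Hence $z_1(\tau)=z_2(\tau)$.

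(ii) The change of variables
\[
 U(t,x)=px+\lambda^{-1}\big(W(t,\lambda\mu x+cz(t))+d\,z(t)\big)
\]
takes a solution $W$ with flux $\phi$ to a solution $U$ with flux $f$. This holds for piecewise linear $z$, hence for all $z$. At time $\tau$ it involves only $z(\tau)$.

(iii) By \eqref{eq:flux} and \eqref{eq:sup}, $S_z^{f_n}V\to S_z^fV$ uniformly for every continuous $z$.
\end{proof}

\subsection{Staircases}

We begin with a standard fact about time changes.

\begin{lemma}\label{lem:timechange}
Let $r_i:[0,T_i]\to\R$, $i=1,2$, be continuous and nondecreasing, with the same range. There are nondecreasing surjections $\alpha_i:[0,T_1+T_2]\to[0,T_i]$ with $\alpha_1(t)+\alpha_2(t)=t$ and $r_1\circ\alpha_1=r_2\circ\alpha_2$.
\end{lemma}

\begin{proof}
The case $T_1T_2=0$ is trivial. If the $r_i$ are strictly increasing, take $\alpha_i=r_i^{-1}\circ(r_1^{-1}+r_2^{-1})^{-1}$. In general, apply this to $r_i(t)+\eta t/T_i$. The resulting maps are $1$-Lipschitz, so they converge along a sequence $\eta\downarrow0$.
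\end{proof}

We record what Definition~\ref{def:orm} means geometrically. If $\tau_n>0$, then $e_n$ lies outside $[-1/M_+,1/M_-]$, the time $\tau_n$ is the first at which $z$ takes the value $e_n$, and $\tau_{n+1}<\tau_n$. The nonzero $e_n$ alternate in sign, and
\begin{equation}\label{eq:corners}
 (\rho_z^+,\rho_z^-)(\tau_n)=
 \begin{cases}
  \big(e_n,\min\seq{e_{n+1},-1/M_+}\big)&\text{if }e_n>0,\\
  \big(\max\seq{e_{n+1},1/M_-},e_n\big)&\text{if }e_n<0.
 \end{cases}
\end{equation}
On $[\tau_{n+1},\tau_n]$ only $\rho_z^+$ varies in the first case, and only $\rho_z^-$ in the second. If all $\tau_n$ are positive, then alternation and continuity force $e_n\to0$. In that case $M_\pm=\infty$, and $z=0$ on $[0,\lim_n\tau_n]$ by \eqref{eq:corners}. In all cases $\orm(z)$ is continuous, and it has the same $\tau_n$ and $e_n$ as $z$.

\begin{lemma}\label{lem:stairs}
Statements \textup{(ii)}, \textup{(iii)} and \textup{(iv)} of Theorem~\ref{thm:main} are equivalent.
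\end{lemma}

\begin{proof}
The set $\Gamma_z$ is a polygonal arc issuing from $(1/M_-,-1/M_+)$. Its sides are alternately horizontal and vertical, and its other vertices are the points \eqref{eq:corners}. Thus $(e_n)$ determines $\Gamma_z$. Conversely, $e_n$ is the final value of the coordinate that varies along the $n$th side from the end, and $e_n=0$ if there is no such side. This proves (ii)$\Leftrightarrow$(iii).

Clearly (iv) implies (iii). For the converse, note that a point of a staircase is determined by the difference of its coordinates. Apply Lemma~\ref{lem:timechange} to $r_i=\rho_{z_i}^+-\rho_{z_i}^-$, and rescale $[0,2\tau]$ to $[0,\tau]$.
\end{proof}

\subsection{Edges of constant states}\label{sec:edges}

In this subsection all paths are piecewise linear and $J=[-1,1]$. The flux is convex and not affine on $J$, and is normalized by $f(\pm1)=0$ instead of $f(0)=0$. The functions $\pm x+c$ are then stationary solutions, and
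\[
 \lambda_-:=f'(-1+)<0<\lambda_+:=f'(1-).
\]
Let $L(q)=\max_{v\in J}(vq-f(v))$. Then $L(q)\ge\abs q$. Moreover, $L(q)=q$ exactly when $q\ge\lambda_+$, and $L(q)=-q$ exactly when $q\le\lambda_-$. For $V\in\Lip_J$ and $s>0$, the Hopf--Lax formulas are
\begin{equation}\label{eq:hopflax}
 \begin{split}
 S_sV(x)&=\min_{\lambda_-\le q\le\lambda_+}\seq{V(x-sq)+sL(q)},\\
 S_{-s}V(x)&=\max_{\lambda_-\le q\le\lambda_+}\seq{V(x+sq)-sL(q)}.
 \end{split}
\end{equation}

Let $\mathcal V_\pm$ be the set of $V\in\Lip_J$ such that $V'=\pm1$ on some half-line $(E,\infty)$, but not on all of $\R$. The least such $E$ is the \emph{edge} $E(V)$. The substitution $(U,z,f(v))\mapsto(-U,-z,f(-v))$ takes solutions to solutions and exchanges $\mathcal V_+$ and $\mathcal V_-$. It therefore suffices to prove each of the next three lemmas for one sign.

\begin{lemma}\label{lem:edge}
Let $U$ be the solution driven by $w$ with $U(0)\in\mathcal V_\pm$. Then $U(t)\in\mathcal V_\pm$, and $U(t)=U(0)$ near $+\infty$. The function
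\[
 R^\pm(t)=E(U(t))-\lambda_\pm w(t)
\]
is nondecreasing, and it is constant on intervals where $\pm w$ is nondecreasing.
\end{lemma}

\begin{proof}
Let $V\in\mathcal V_+$ and $s>0$. After subtracting a constant, $V(x)\ge x$, with equality exactly when $x\ge E(V)$. By \eqref{eq:hopflax},
\[
 S_sV(x)-x=\min_{\lambda_-\le q\le\lambda_+}\big\{[V(x-sq)-(x-sq)]+s[L(q)-q]\big\}.
\]
Both brackets are nonnegative, and the second vanishes only at $q=\lambda_+$. Hence $E(S_sV)=E(V)+\lambda_+s$.

Next, $S_{-s}V(x)=x$ for large $x$, by finite speed of propagation. Taking $q=\lambda_+$ in \eqref{eq:hopflax} gives $S_{-s}V(x)>x$ whenever $x+s\lambda_+<E(V)$. Thus $E(S_{-s}V)\ge E(V)-\lambda_+s$.
\end{proof}

Call two paths \emph{$(\pm)$-separated} if, for some common initial value in $\mathcal V_\pm$, they give different final values of $R^\pm$. The paths need not have the same endpoint. If they do, separation implies that their solution operators differ.

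We shall use the centered waves
\[
 \Psi_r(x)=\min_{v\in J}\big(vx+rf(v)\big),\qquad r\ge0 .
\]
Thus $\Psi_0(x)=-\abs x$, and $\Psi_r(x)=-rL(-x/r)$ for $r>0$. Consequently
\begin{equation}\label{eq:psi}
 \Psi_r(x)=x\ \text{ for }x\le-\lambda_+r,\qquad \Psi_r\in\mathcal V_-,\qquad E(\Psi_r)=-\lambda_-r .
\end{equation}
Hopf's formula for concave data gives $S_s\Psi_r(x)=\min_{v\in J}(vx+(r-s)f(v))$. If $s>r$, the minimum is attained at $v=\pm1$. So
\begin{equation}\label{eq:psiflow}
 S_s\Psi_r=\Psi_{\max\seq{r-s,0}}\qquad\text{for all }s\in\R .
\end{equation}

\begin{lemma}\label{lem:start}
Paths with different maxima are $(-)$-separated. Paths with different minima are $(+)$-separated.
\end{lemma}

\begin{proof}
By \eqref{eq:psiflow}, the solution with initial value $\Psi_0$ is $\Psi_{r(t)}$, where $r(t)=\max_{[0,t]}w-w(t)$. By \eqref{eq:psi}, the final value of $R^-$ is $-\lambda_-\max w$.
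\end{proof}

The next lemma is the key step. It shows that separation survives a new record of the path.

\begin{lemma}\label{lem:relay}
Let $w_1,w_2$ be $(+)$-separated, and let $e$ be larger than both maxima. Then the paths obtained by continuing $w_1,w_2$ linearly to the value $e$ are $(-)$-separated. The same holds with the signs exchanged if $e$ is smaller than both minima.
\end{lemma}

\begin{proof}
Let $V\in\mathcal V_+$ give final values $R_1\ne R_2$ of $R^+$. We may assume that $R_1<R_2$, and that $V(x)=x$ for large $x$. Choose $\eta>0$ so small that $b:=e-\eta$ exceeds both maxima and $R_1+\lambda_+\eta<R_2$. Then choose $\xi$ with
\begin{equation}\label{eq:xi}
 R_1+\lambda_+\eta<R_2<\xi<R_2+\lambda_+\eta,
\end{equation}
and set $x_*=\xi+\lambda_+b$. Let $\hat w_i$ be $w_i$ continued linearly to $b$, and let $U_i$ be the solution driven by $\hat w_i$ with initial value $V$.

\emph{Step 1: adding a wave that focuses at level $b$.}
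Since $\hat w_i\le b$, formula \eqref{eq:psiflow} shows that
\[
 W_i(t,x)=x_*+\Psi_{b-\hat w_i(t)}(x-x_*)
\]
is also a solution driven by $\hat w_i$. By Lemma~\ref{lem:edge} and \eqref{eq:psi},
\begin{equation}\label{eq:overlap}
 \begin{split}
 U_i(t,x)&=x\quad\text{for }x>R_2+\lambda_+\hat w_i(t),\\
 W_i(t,x)&=x\quad\text{for }x<\xi+\lambda_+\hat w_i(t).
 \end{split}
\end{equation}
These two open regions cover space-time, because $R_2<\xi$. The function $\tilde U_i=U_i+W_i-x$ equals $W_i$ in the first region and $U_i$ in the second. Being a viscosity solution is a local property. So $\tilde U_i$ is the solution driven by $\hat w_i$ with initial value
\[
 \tilde V(x)=V(x)+x_*+\Psi_b(x-x_*)-x .
\]
This function belongs to $\mathcal V_-$ and does not depend on $i$.

\emph{Step 2: the last segment, from $b$ to $e$.}
At the final time of $\hat w_i$, we have $\tilde U_i=U_i$ for $x\le x_*$, and $\tilde U_i=2x_*-x$ for $x\ge x_*$. At that time $U_i$ is $1$-Lipschitz and takes the value $x_*$ at $x_*$. Therefore $\tilde U_i=\min\seq{U_i,2x_*-x}$. By \eqref{eq:hopflax}, $S_\eta$ commutes with minima, and it fixes $2x_*-x$. When the path reaches $e$, the solution with initial value $\tilde V$ is thus
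\[
 F_i(x)=\min\seq{Y_i(x),2x_*-x},
\]
where $Y_i$ is the value at that moment of the solution with initial value $V$. By Lemma~\ref{lem:edge}, $Y_i(x)\ge x$, with equality exactly when $x\ge R_i+\lambda_+e$. By \eqref{eq:xi},
\[
 R_1+\lambda_+e<x_*<R_2+\lambda_+e .
\]
Hence $Y_1(x)=x$ near $x_*$ and to its right, so that $E(F_1)=x_*$. On the other hand $Y_2(x_*)>x_*$. So $F_2(x)=2x_*-x$ near $x_*$ and to its right, and $E(F_2)<x_*$. Both paths end at $e$, so the final values of $R^-$ differ.
\end{proof}

\subsection{Equivalence for convex fluxes}

We quote two results for a strictly convex flux $f\in C^2(\R)$. The first, \cite[Theorem~2.8]{HKRS}, is the implication (iv)$\Rightarrow$(i) of Theorem~\ref{thm:main} under (C2). The second, \cite[Theorem~2.5]{HKRS}, states that every entropy solution with $u_0\in(L^1\cap L^\infty)(\R)$ satisfies
\begin{equation}\label{eq:oleinik}
 -\frac1{\max z-z(\tau)}\le\frac{f'(u(\tau,y))-f'(u(\tau,x))}{y-x}\le\frac1{z(\tau)-\min z}
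\end{equation}
for a.e.\ $x<y$, where $1/0=\infty$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:stairs}, it remains to compare (i) with the other three statements.

\emph{Sufficiency.} Under (C2) this is the first quoted result. Assume (C1) and (iv), and let $J\subset I$ be compact. Let $f_n$ be the regularizations of $f$ on $J$. The fluxes $f_n(v)-f_n(0)+v^2/n$ are smooth and strictly convex on $\R$. By the quoted result and Lemma~\ref{lem:transfer}(i), $z_1\equiv z_2$ for each of them on $J$. Parts (ii), (iii) and (i) of that lemma then give $z_1\sim z_2$. In particular, $z\sim\orm(z)$ for every $z$.

\emph{Necessity under \textup{(C1)}.} Let $z_1\sim z_2$. By Lemma~\ref{lem:transfer}(i), the endpoints agree. By \eqref{eq:concat}, equivalence is preserved when the same path is attached before or after both paths. Suppose that the sequences $(e_n(z_1))$ and $(e_n(z_2))$ differ.

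We first reduce to piecewise linear paths. Let $P_\eta=\zig{\eta,-\eta,0}$. For any $z$, the path $P_\eta*z$ begins with a nonconstant linear piece, so only finitely many $e_n(P_\eta*z)$ are nonzero. For fixed $n$ and small $\eta$, Definition~\ref{def:orm} gives $e_n(P_\eta*z)=e_n(z)$ if $e_n(z)\ne0$, and $\abs{e_n(P_\eta*z)}\le\eta$ otherwise. For small $\eta$, the paths $\orm(P_\eta*z_i)$ are therefore piecewise linear and equivalent, and their sequences still differ. We rename them $z_i$.

Choose a compact subinterval of $I$ on which $f$ is not affine. Lemma~\ref{lem:transfer}(ii) transforms it into the setting of Section~\ref{sec:edges}. For the transformed flux, equivalent paths cannot be separated. By Lemma~\ref{lem:start}, $z_1$ and $z_2$ have the same maximum $A_+$ and the same minimum $A_-$.

Let $m$ be the least index with $e_m(z_1)\ne e_m(z_2)$. We may assume that $m\ge2$. Indeed, if $m=1$, then after relabelling $e_1(z_1)=A_+>0$ and $e_1(z_2)=A_-<0$. Continue both paths linearly to $A_++1$. Their sequences become
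\[
 (A_++1,\,A_-,\,e_3(z_1),\dots)\qquad\text{and}\qquad(A_++1,\,A_-,\,A_+,\dots),
\]
and $e_3(z_1)<A_+$. After applying $\orm$ again, we have a pair with $m=3$.

So let $m\ge2$, and write $e_1,\dots,e_{m-1}$ for the common terms. They are nonzero, since a zero term is followed only by zeros. Let $w_i^n$ be the restriction of $z_i$ to $[0,\tau_n(z_i)]$. If $e_{m-1}<0$, then $\max w_i^m=e_m(z_i)$, so $w_1^m,w_2^m$ are $(-)$-separated by Lemma~\ref{lem:start}. If $e_{m-1}>0$, they are likewise $(+)$-separated.

For $n<m$, the path $w_i^n$ is $w_i^{n+1}$ continued linearly to $e_n$, and $e_n$ lies outside the range of $w_i^{n+1}$. We apply Lemma~\ref{lem:relay} for $n=m-1,\dots,1$. It shows that $w_1^n,w_2^n$ are $(-)$-separated if $e_n>0$, and $(+)$-separated if $e_n<0$. The final segment, from $e_1$ to the common endpoint, is nonincreasing if $e_1>0$ and nondecreasing if $e_1<0$. By Lemma~\ref{lem:edge} it preserves the separation. Thus $z_1$ and $z_2$ are separated, a contradiction. This proves (ii).

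\emph{Necessity under \textup{(C2)}.} Let $P=\zig{1/M_-,-1/M_+,0}$. By \eqref{eq:oleinik}, the solution operator of $P$ maps $\mathcal U$ into $\mathcal U_M$. If $z_1\sim z_2$, then $P*z_1$ and $P*z_2$ therefore give the same solution for all $u_0\in\mathcal U$. By the case (C1), they have the same endpoint and the same staircase, the latter computed with $M_\pm=\infty$. The part of that staircase lying in $[1/M_-,\infty)\times(-\infty,-1/M_+]$ is $\Gamma_{z_i}$, computed with the given $M$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:minimal}]
We have seen that $z\sim\orm(z)$. By Theorem~\ref{thm:main}, every path equivalent to $z$ takes the values $0,\dots,e_2,e_1,z(\tau)$ in this order. The path $\orm(z)$ is monotone between consecutive ones, so it is minimal in both senses. The remaining assertions follow because the nonzero $e_n$ alternate in sign, so that $\abs{e_n-e_{n+1}}=\abs{e_n}+\abs{e_{n+1}}$.
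\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:distance}]
Put $d=d_H(\Gamma_{z_1},\Gamma_{z_2})$. If $\zeta_i\sim z_i$, then $\zeta_i$ has the endpoint and the staircase of $z_i$. Since $\|\rho^\pm_{\zeta_1}-\rho^\pm_{\zeta_2}\|_\infty\le\norm{\zeta_1-\zeta_2}_\infty$, we get ``$\ge$'' in \eqref{eq:distance}.

Let $r_0=1/M_-+1/M_+$ and $r_i=(\rho_{z_i}^+-\rho_{z_i}^-)(\tau)$, and assume $r_1\ge r_2$. For $r\in[r_0,r_1]$, let $\gamma_i(r)=(\gamma_i^+(r),\gamma_i^-(r))$ be the point of $\Gamma_{z_i}$ with $\gamma_i^+-\gamma_i^-=\min\seq{r,r_i}$. We claim that
\begin{equation}\label{eq:match}
 \abs{\gamma_1^\pm(r)-\gamma_2^\pm(r)}\le d .
\end{equation}
To see this, reverse the sign of the second coordinate, so that each staircase is totally ordered componentwise. Let $Q_i$ be the image of $\gamma_i(r)$, and let $Q$ be a point of the second staircase within distance $d$ of $Q_1$. If $Q\le Q_2$, then both components of $Q_1-Q_2$ are at most $d$, and their sum is nonnegative. Otherwise $Q\ge Q_2$ and $r<r_2$. Then both components are at least $-d$, and their sum is zero. In either case \eqref{eq:match} follows.

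Let $s_1>s_2>\cdots$ be the values $r>r_0$ belonging to the vertices of either staircase, including the terminal points. This sequence is finite, or else $r_0=0$ and it tends to $0$. Let $\zeta_i$ interpolate linearly the values
\[
 0,\ \dots,\ \gamma_i^+(s_2),\ \gamma_i^-(s_2),\ \gamma_i^+(s_1),\ \gamma_i^-(s_1),\ z_i(\tau)
\]
at times that do not depend on $i$ and can accumulate only at $0$. Between consecutive points of $\seq{r_0}\cup\seq{s_k}$, at most one coordinate of $\gamma_i$ varies. Hence $\Gamma_{\zeta_i}=\Gamma_{z_i}$, and so $\zeta_i\sim z_i$. By \eqref{eq:match}, $\norm{\zeta_1-\zeta_2}_\infty\le\max\seq{d,\abs{z_1(\tau)-z_2(\tau)}}$.
\end{proof}

\subsection{Nonconvex fluxes}

Here it is enough to test with Riemann data. For a compact interval $J$, consider the solution with initial value $0^*(x)=\max_{v\in J}vx$. It has the form $g_t^*$, with $g_t$ continuous and convex on $J$ and $g_0=0$. For piecewise linear $z$ this follows from \eqref{eq:hopf}: an increment $\Delta$ acts by
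\begin{equation}\label{eq:step}
 g\longmapsto\conv(g+\Delta f).
\end{equation}
The Legendre transform preserves uniform distances between convex functions. So the representation extends to continuous paths, and by \eqref{eq:sup} the map $z\mapsto g_t$ is Lipschitz with constant $\norm f_J$. Since $\conv g\le g$, we also have
\begin{equation}\label{eq:monotone}
 t\longmapsto z(t)f(v)-g_t(v)\quad\text{is nondecreasing for each }v\in J .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:nonconvex}]
We first find a compact interval $J\subset I$ on which $f$ is not convex and lies somewhere strictly below its chord. As $f$ is not concave, some $J_0\subset I$ has the second property. If $f$ is not convex on $J_0$, take $J=J_0$. Otherwise enlarge $J_0$ continuously, through intervals $J_\theta$, to a compact interval $J_1\subset I$ on which $f$ is not convex. There is a largest $\theta$ for which $f$ is convex on $J_\theta$, and $\theta<1$. On that interval $f$ is convex and not affine, so it lies somewhere strictly below its chord. This remains true for slightly larger $\theta$, which gives $J$.

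Let $\check f=\conv f$ on $J$. The difference between $f$ and its chord attains its minimum at an interior point $p$, and $\check f(p)=f(p)$. Also $\check f\ne f$.

By \eqref{eq:step}, the path $\zig1$ gives $\check f$, and $\zig{1,0}$ gives $g=\conv(\check f-f)$. The function $g$ is convex, nonpositive and not identically zero, so $g(p)<0$. The path $\zig{1,0,1}$ gives $\conv(g+f)$, and
\[
 \conv(g+f)(p)\le g(p)+f(p)<\check f(p).
\]
By Lemma~\ref{lem:transfer}(i), $\zig1\not\sim\zig{1,0,1}$.

Now let $f\in C^1$, and let $z$ be equivalent to a nondecreasing path. Then $g_\tau=z(\tau)\check f$. A component of $\{\check f<f\}$ does not contain $p$, so it has an endpoint $q$ in the interior of $J$. Let $q'$ be its other endpoint, and let $\ell$ be the affine function equal to $\check f$ on the component. Then $\ell\le f$ on $J$, with equality at $q$ and $q'$. In particular $\ell$ is the tangent to $f$ at $q$.

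By \eqref{eq:monotone}, $g_t\le z(t)f$ for every $t$, with equality at $q$ and $q'$. A supporting line of $g_t$ at $q$ thus touches $z(t)f$ from below at $q$, and so it equals $z(t)\ell$. This line also meets $g_t$ at $q'$. By convexity, $g_t=z(t)\ell$ between $q$ and $q'$. There $f>\ell$, and \eqref{eq:monotone} says that $z(t)(f-\ell)$ is nondecreasing in $t$. Hence $z$ is nondecreasing. For nonincreasing paths, apply this result to $-f$ and $-z$.
\end{proof}

For Theorem~\ref{thm:generic} we introduce the compact sets
\[
 K_n(z)=\seq{(z(t_1),\dots,z(t_n)):0\le t_1\le\dots\le t_n\le\tau}\subset\R^n .
\]
Minima of linear forms over $K_n(z)$ are continuous-time versions of the min-plus iterated sums studied in \cite{DET}. We show that Riemann problems recover these minima, and that the minima determine the path.

\begin{lemma}\label{lem:hulls}
Suppose $z_1\equiv z_2$ for $(\phi,[0,1])$ for every smooth flux $\phi$. Then $K_n(z_1)$ and $K_n(z_2)$ have the same convex hull for every $n$.
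\end{lemma}

\begin{proof}
Fix $a\in\R^n$. We must show that $m_a(z)=\min_{y\in K_n(z)}a\cdot y$ is the same for both paths. Define $c_0=c_1=0$ and $c_{j+1}-c_j=a_{n+1-j}$ for $1\le j\le n$. For $\Lambda\ge2$ let $v_j=1-\Lambda^{-j}$ and $J=[0,v_{n+1}]$. Let $\phi$ be the linear interpolant of the points $(v_j,c_j)$, $0\le j\le n+1$. Write $D_\Lambda(z)=g_\tau(v_1)$, where $g_\tau$ is computed with the flux $\phi$ on $J$. By regularization and Lemma~\ref{lem:transfer}(iii), $D_\Lambda(z_1)=D_\Lambda(z_2)$. It therefore suffices to prove that
\begin{equation}\label{eq:tropical}
 \lim_{\Lambda\to\infty}D_\Lambda(z)=m_a(z)\qquad\text{for all }z\in C_0([0,\tau]).
\end{equation}

Let $C=\max_j\abs{c_j}$. For $1\le j\le n$, both intervals adjacent to $v_j$ have length at least $\Lambda^{-j}/2$. The jump of $\phi'$ at $v_j$ is therefore at most $8C\Lambda^j$ in absolute value, while $\dist(v_j,\partial J)\le\Lambda^{-j}$. Thus $\norm\phi_J\le(8n+1)C$, and $D_\Lambda$ is Lipschitz in $z$, uniformly in $\Lambda$. So we may assume that $z$ is piecewise linear, with increments $\Delta_1,\dots,\Delta_N$.

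All functions produced by \eqref{eq:step} are then polygonal with nodes $v_j$, and are bounded by $C\sum_l\abs{\Delta_l}$. For such a function $g$, the value $(\conv g)(v_k)$ is the least of $g(v_k)$ and the numbers
\[
 \theta g(v_i)+(1-\theta)g(v_j),\qquad i<k<j,\qquad
 \theta=\frac{v_j-v_k}{v_j-v_i}\le\frac1{\Lambda-1}.
\]
Hence $(\conv g)(v_k)=\min_{j\ge k}g(v_j)+O(\Lambda^{-1})$ for $k\ge1$. Induction on $N$ gives
\[
 \lim_{\Lambda\to\infty}D_\Lambda(z)=\min\Big\{\sum_{l=1}^Nc_{j_l}\Delta_l: n+1\ge j_1\ge\dots\ge j_N\ge1\Big\}.
\]
Summation by parts turns the right-hand side into the minimum of $\sum_ia_iz(t_i)$ over break times $t_1\le\dots\le t_n$ of $z$, with $0$ and $\tau$ included. Here $t_i$ is the time at which the index drops below $n+2-i$. This minimum equals $m_a(z)$. Indeed, the break times cut the simplex $\seq{0\le t_1\le\dots\le t_n\le\tau}$ into polytopes on which the sum is affine, and all coordinates of their vertices are break times. This proves \eqref{eq:tropical}.
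\end{proof}

\begin{lemma}\label{lem:rigid}
Let $z_1,z_2\in C_0([0,\tau])$ have the same endpoint. If $K_n(z_1)$ and $K_n(z_2)$ have the same convex hull for every $n$, then $z_1\circ\alpha_1=z_2\circ\alpha_2$ for some $\alpha_1,\alpha_2\in\mathscr A_\tau$.
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$. For $y\in\R^n$ put $y_0=0$, $y_{n+1}=z_1(\tau)$, and
\[
 F_n(y)=\sum_{j=0}^n\big(\abs{y_{j+1}-y_j}-\varepsilon\big)_+ .
\]
The function $F_n$ is convex. Its maximum over the common convex hull is attained at an extreme point, and every extreme point lies in both $K_n(z_1)$ and $K_n(z_2)$. The supremum $\mathcal T$ of these maxima over $n$ is the truncated variation \cite{Lochowski} of either path. It is finite, because uniform continuity bounds the number of increments larger than $\varepsilon$. Choose $n$ and $y\in K_n(z_1)\cap K_n(z_2)$ with $F_n(y)\ge\mathcal T-\varepsilon$.

Let $z$ be either path, and take $0=t_0\le t_1\le\dots\le t_{n+1}=\tau$ with $z(t_j)=y_j$. Suppose $y_j\le y_{j+1}$, and let $t_j\le s\le s'\le t_{j+1}$. Inserting $s$ and $s'$ replaces a term that is at most $y_{j+1}-y_j$ by three terms whose sum is at least
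\[
 y_{j+1}-y_j+2\big(z(s)-z(s')\big)-3\varepsilon .
\]
The gain cannot exceed $\varepsilon$, so $z(s)-z(s')\le2\varepsilon$. On $[t_j,t_{j+1}]$, the path $z$ is therefore within $2\varepsilon$ of
\[
 \bar z(t)=\min\Big\{y_{j+1},\max_{[t_j,t]}z\Big\},
\]
which is nondecreasing from $y_j$ to $y_{j+1}$. The case $y_j>y_{j+1}$ is symmetric.

We obtain continuous paths $\bar z_1,\bar z_2$ that run monotonically between the same successive values, with $\norm{z_i-\bar z_i}_\infty\le2\varepsilon$. Apply Lemma~\ref{lem:timechange} on each piece. This gives nondecreasing $1$-Lipschitz surjections $\alpha_i:[0,2\tau]\to[0,\tau]$ with $\norm{z_1\circ\alpha_1-z_2\circ\alpha_2}_\infty\le4\varepsilon$. Let $\varepsilon\downarrow0$ along a sequence for which the $\alpha_i$ converge uniformly, and rescale time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Let $(q_j)$ enumerate the polynomials with rational coefficients. Let $\mathcal O_{j,k}$ be the set of $f\in\mathcal N$ for which there are $\lambda,\mu>0$ and $[p,p+\mu]\subset I$ with
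\[
 \max_{0\le v\le1}\abs{\lambda f''(p+\mu v)-q_j(v)}<1/k .
\]
This set is open. It is also dense in $\mathcal N$. Indeed, for $f\in\mathcal N$ the function $f''$ vanishes at some interior point $p$ of $I$. For small $\mu$, a uniformly small change of $f''$ near $p$ makes it equal to $\mu q_j((\cdot-p)/\mu)$ on $[p,p+\mu]$. By Baire's theorem, $\mathcal G=\bigcap_{j,k}\mathcal O_{j,k}$ is a dense $G_\delta$ subset of $\mathcal N$.

To obtain a smooth member of $\mathcal G$, choose disjoint open intervals in a bounded part of $I$. In the $j$th interval take a smooth, compactly supported function that is a rescaled copy of $q_j$ on a subinterval. Let $f''$ be the sum of these functions, with positive coefficients decreasing fast enough for convergence in $C^\infty$.

Let $f\in\mathcal G$ and $z_1\sim z_2$. Every smooth $\phi$ is a limit in $C^2([0,1])$ of functions $\lambda f(p+\mu v)+cv+d$ with $\lambda,\mu>0$ and $[p,p+\mu]\subset I$. By Lemma~\ref{lem:transfer}, $z_1\equiv z_2$ for $(\phi,[0,1])$. Lemmas~\ref{lem:hulls} and~\ref{lem:rigid} now provide $\alpha_1$ and $\alpha_2$. The converse follows from \eqref{eq:concat}.
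\end{proof}

\end{document}
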